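\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\Ru}{R^{\star}_{\mathrm{u}}}
\newcommand{\Pe}{P_{\mathrm{e}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Counting Approach to Caching\\ with Uncoded Cache Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching lowers the load on a shared link by exploiting content that
users store before their demands are known. When the caches hold plain
copies of file bits, the optimal worst-case load is given by the converse
bound of Wan, Tuninetti and Piantanida and is attained by the scheme of Yu,
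Maddah-Ali and Avestimehr. This paper gives a short, self-contained proof of
both directions, for any number of users and files and any cache size. The
proof uses no entropy, no index coding theorem and no binomial summation.

First, the converse is obtained from the pigeonhole principle after
renumbering users and files at random. It bounds the probability of correct
decoding at every file length, and this bound is attained at the corner
points. Second, the redundancy among the multicast messages, which is the
difficult step when there are more users than files, is proved by summing
them over a cube, on which the $j$-th term of a message cancels along the
$j$-th direction.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{emory} at the edge of a network can be filled while the
network is idle and used to save transmissions when it is busy. Maddah-Ali
and Niesen (MAN)~\cite{MAN} showed that on a shared link the saving can far
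exceed what each user gains from its own cache, because one coded packet can
serve several users with different demands.

This paper concerns the MAN model with \emph{uncoded placement}, in which
caches store copies of file bits while the delivery is unrestricted. The main
result of Wan, Tuninetti and Piantanida~\cite[Theorems~3 and~4]{WTP} is the
exact tradeoff between cache size and worst-case load in this setting; see
also Yu, Maddah-Ali and Avestimehr (YMA)~\cite{YMA}. \emph{Our contribution
is a simpler proof of this result.}

\subsection{Past Work}

\paragraph*{Converse bounds}
The converse in~\cite{WTP}, first presented in~\cite{WTPitw,WTPisit}, applies
the acyclic bound for index coding~\cite{BBJK,ABKSW} to a graph of sub-files.
It sums the resulting inequalities over demands and orderings of the users,
and removes the sub-file sizes by Fourier--Motzkin elimination. The proof
in~\cite{YMA} uses a genie-aided user and Jensen's inequality instead.
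Krishnan, Natarajan and Lalitha~\cite{KNL} derive the case with at least as
many files as users from a general bound on data exchange. The shortest proof
we know is Tuninetti's~\cite[proof of Theorem~1]{Tun}, written for a model
in which some users may be offline. It assumes zero-error decoding and
combines a conditional entropy bound, a random ordering of the users, a
binomial identity and Jensen's inequality.

\paragraph*{Achievable bounds}
The MAN delivery meets the converse when there are at least as many files as
users. Otherwise some of its messages must be dropped, and one has to show
that the users can rebuild them. This is~\cite[Lemma~1]{YMA}, whose proof is
the simplest we know. It sums messages over all ways of choosing, within a
given set, one user for each demanded file, and checks that every sub-file
occurs an even number of times. In~\cite{WTP} the same load is derived from a
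random coding theorem for index coding, with the number of non-redundant
messages used as a known fact. The YMA identity was extended to linear
demands in~\cite{WSJTC,MT}, where the decoding coefficients are determinants.

\subsection{Main Contributions}

\begin{table*}
\centering
\caption{The steps of the proof and their earlier counterparts.}
\label{tab:steps}
\begin{tabular}{|l|l|l|}
\hline
Step & Earlier argument & This paper\\
\hline\hline
Bound for one ordering & Entropy, with Fano's inequality if errors are allowed
 & Pigeonhole principle\\
\hline
Value of the average & Sub-file fractions and a Pascal summation~\cite{WTP,Tun}
 & Remove the least element of a set\\
\hline
Convexity of the load & Binomial formula for the load~\cite{WTP,Tun}
 & Swap two entries of a permutation\\
\hline
Redundant messages & Parity count over systems of representatives~\cite{YMA}
 & Flip one coordinate of a cube\\
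\hline
\end{tabular}
\end{table*}

Table~\ref{tab:steps} lists the four steps of the proof. Both directions
count the same objects, namely the sets of users of a given size that meet a
fixed set.
\begin{enumerate}
\item \emph{Converse by counting.} We keep the outline
of~\cite{WTP,YMA,Tun}: order the users, average, and use convexity. Each step
is done by a direct count. The argument is about as long as that
of~\cite{Tun}, but it needs fewer tools, includes the proof of convexity, and
covers every error probability.
\item \emph{Achievability by a cube.} We index the MAN messages by tuples of
users, repetitions allowed, instead of by sets. The redundancy then follows
from one observation: the $j$-th term of a message depends on the $j$-th user
only through its demand. Users need not be grouped by file, and occurrences
of sub-files need not be counted. This is the main simplification.
\end{enumerate}

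\subsection{Paper Outline}
Section~\ref{sec:model} gives the model and the MAN scheme.
Section~\ref{sec:converse} proves the converse and Section~\ref{sec:ach} the
matching achievability. Section~\ref{sec:concl} concludes. Three short proofs
are placed in the Appendix. No proof relies on a cited result.

\section{System Model and a Known Scheme}
\label{sec:model}

\subsection{Notation}
We write $[a:b]=\{a,\ldots,b\}$ and $[b]=[1:b]$. Sets are calligraphic,
vectors are bold, and $\oplus$ is bit-wise addition modulo two. A $t$-set is
a set with $t$ elements, and $\binom{a}{b}=0$ if $b>a$.

\subsection{The Caching Problem: Definition}
\begin{itemize}
\item A server has a \emph{library} of $N$ files $F_1,\ldots,F_N$ of $B$ bits
each. The bits in these $NB$ \emph{positions} are independent and uniform.
\item There are $K$ users. An uncoded placement fixes for each position $p$ a
set $\Wc_p\subseteq[K]$ of \emph{holders}, who cache the bit in that position.
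Each user holds at most $MB$ positions, where $M\in[0,N]$. Hence
\begin{align}
\sum_{p}|\Wc_p|\le KMB. \label{eq:memory}
\end{align}
\item A demand vector $\dv\in[N]^K$ is then announced to everyone. The server
broadcasts $L$ bits, an arbitrary function of $\dv$ and the library. User $k$
estimates $F_{d_k}$ from $\dv$, the broadcast and its cache.
\item The error probability $\Pe$ is the maximum over $\dv$ of the
probability that some estimate is wrong.
\item A load $R$ is achievable if there are such codes with
$L=\lceil RB\rceil$ and $\Pe\to0$ as $B\to\infty$. The infimum of the
achievable loads is $\Ru$.
\end{itemize}

Throughout, $r:=\min(K,N)$ and
\begin{align}
c_t:=\frac{\binom{K}{t+1}-\binom{K-r}{t+1}}{\binom{K}{t}},
\quad t\in[0:K]. \label{eq:ct}
\end{align}
All we use about the numerator is that it counts the $(t+1)$-sets of users
that meet a given set of $r$ users. For $q\in[K]$, let $s_q:=c_q-c_{q-1}$ and
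\begin{align}
\lambda_q(M):=c_q+s_q\Big(\frac{KM}{N}-q\Big). \label{eq:line}
\end{align}
This is the line through the points $(tN/K,c_t)$ with $t=q-1$ and $t=q$.

\subsection{The Caching Problem: the MAN Scheme}
\label{sec:MAN}
Let $M=tN/K$ with $t\in[0:K]$, and let $\binom{K}{t}$ divide $B$. The
placement of~\cite{MAN} cuts each file $F_i$ into equal sub-files
$F_{i,\Wc}$, one for each $t$-set $\Wc\subseteq[K]$, and stores $F_{i,\Wc}$ at
the users in $\Wc$. Each user thus holds a fraction $t/K$ of the library, or
$MB$ bits. For each $(t+1)$-set $\Sc\subseteq[K]$, the MAN message is
\begin{align}
Y_{\Sc}:=\bigoplus_{k\in\Sc}F_{d_k,\Sc\setminus\{k\}}. \label{eq:MAN}
\end{align}
A user $k$ who knows all these messages can decode. Indeed, if $k\notin\Wc$,
then $F_{d_k,\Wc}$ is the only term of $Y_{\Wc\cup\{k\}}$ that is not in its
cache.

\section{Converse Bound for Uncoded Cache Placement}
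\label{sec:converse}

\subsection{Theorem Statement}
\begin{thm}\label{thm:converse}
For every $q\in[K]$, every code with uncoded placement satisfies
\begin{align}
1-\Pe\le 2^{\,L-B\lambda_q(M)}. \label{eq:converse}
\end{align}
In particular, $\Ru\ge\lambda_q(M)$ for every $q\in[K]$.
\end{thm}
The last inequality is the bound of~\cite[Theorem~3]{WTP}. The proof is based
on one definition. A position in file $i$ is \emph{exposed} if $i\le r$ and
all its holders have numbers greater than $i$. We will see that the broadcast
must spend one bit on each exposed position, however the users and files are
numbered.

\subsection{An Example}
\label{sec:ex1}
Let $K=4$ and $N=2$, and number the users and the files at random. For a
position with one holder, the pair (file, holder) takes eight equally likely
values. The position is exposed for five of them,
\begin{align}
(1,2),\ (1,3),\ (1,4),\ (2,3),\ (2,4), \label{eq:five}
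\end{align}
which correspond to the $2$-sets that meet $\{1,2\}$. With $t=0,1,2,3,4$
holders, the probability of being exposed is
$1,\frac58,\frac13,\frac18,0$, which is always at least $1-\frac38t$. There
are $2B$ positions, so by~\eqref{eq:memory} at least $(2-\frac32M)B$ of them
are exposed on average. At $M=\frac12$ this gives $\Ru\ge\frac54$.

\subsection{Proof of Theorem~\ref{thm:converse}}
The first lemma is the pigeonhole step. It is proved in
Appendix~\ref{app:pigeon}.
\begin{lem}\label{lem:pigeon}
If $Q$ positions are exposed under some numbering of the users and the files,
then $1-\Pe\le2^{L-Q}$.
\end{lem}

Renumber the users and the files by independent uniform permutations. For a
position with $t$ holders, the pair $(i,\Wc)$ formed by its file number and
its set of holders is uniform over $N\binom{K}{t}$ values. The exposed values
are exactly the pairs $(\min\Sc,\,\Sc\setminus\{\min\Sc\})$, one for each
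$(t+1)$-set $\Sc\subseteq[K]$ that meets $[r]$. Therefore
\begin{align}
\Pr\big[\,i\le r\text{ and }w>i\text{ for all }w\in\Wc\,\big]=\frac{c_t}{N}.
\label{eq:prob}
\end{align}
The second lemma is deduced from~\eqref{eq:prob} in
Appendix~\ref{app:convex}.
\begin{lem}\label{lem:convex}
For $q\in[K]$ and $t\in[0:K]$, we have $s_q\le0$ and
$c_t\ge c_q+s_q(t-q)$.
\end{lem}

Summing over the $NB$ positions, and using Lemma~\ref{lem:convex}
and~\eqref{eq:memory}, we get
\begin{align*}
\mathbb{E}[Q]=\frac1N\sum_p c_{|\Wc_p|}
&\ge\frac1N\sum_p\big(c_q+s_q(|\Wc_p|-q)\big)\\
&\ge B\lambda_q(M).
\end{align*}
Some numbering thus has $Q\ge B\lambda_q(M)$, and Lemma~\ref{lem:pigeon}
gives~\eqref{eq:converse}. If $R<\lambda_q(M)$ and $L=\lceil RB\rceil$,
then~\eqref{eq:converse} forces $\Pe\to1$, so $R$ is not achievable.
\hfill$\blacksquare$

\subsection{Remarks}
\paragraph{On the relation to earlier proofs}
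The exposed positions are the bits of the acyclic set found
in~\cite[Lemma~1]{WTP}, and averaging over orderings is also an idea
of~\cite{WTP}. Lemma~\ref{lem:pigeon} is a counting form of the acyclic bound;
arguing with two inputs that a receiver confuses is standard in index
coding~\cite{BBJK}. In this form decoding errors need no separate treatment,
and the result is a strong converse.

\paragraph{On unequal caches}
The cache sizes enter only through~\eqref{eq:memory}. As in~\cite{WTP}, the
bound therefore holds for unequal caches of average size $MB$.

\section{Achievable Bound for Uncoded Cache Placement}
\label{sec:ach}

\subsection{Theorem Statement}
\begin{thm}\label{thm:ach}
Let $M=tN/K$ with $t\in[0:K]$, and let $\binom{K}{t}$ divide $B$. The MAN
placement admits a binary linear delivery with $L=Bc_t$ and $\Pe=0$.
\end{thm}
Memory sharing, carried out in Appendix~\ref{app:sharing}, then gives the
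whole tradeoff.
\begin{cor}[\cite{WTP,YMA}]\label{cor:main}
For all $K$, $N$ and $M\in[0,N]$,
\begin{align*}
\Ru=\max_{q\in[K]}\lambda_q(M),
\end{align*}
and this is the piecewise linear curve that joins the points $(tN/K,c_t)$,
$t\in[0:K]$.
\end{cor}

\subsection{An Example}
Take $K=4$, $N=2$ and $t=1$, so that $M=\frac12$, and let $\dv=(1,2,1,2)$.
The server sends the five messages indexed by the pairs in~\eqref{eq:five},
which meets the bound $\frac54$ of Section~\ref{sec:ex1}. Only $Y_{\{3,4\}}$
is missing. User~$3$ has the same demand as user~$1$, and user~$4$ as
user~$2$, so consider the square $\{3,1\}\times\{4,2\}$:
\begin{align*}
Y_{\{3,4\}}&=F_{1,\{4\}}\oplus F_{2,\{3\}},&
Y_{\{3,2\}}&=F_{1,\{2\}}\oplus F_{2,\{3\}},\\
Y_{\{1,4\}}&=F_{1,\{4\}}\oplus F_{2,\{1\}},&
Y_{\{1,2\}}&=F_{1,\{2\}}\oplus F_{2,\{1\}}.
\end{align*}
The first terms cancel along the columns and the second terms along the rows.
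Hence $Y_{\{3,4\}}$ is the XOR of the other three messages.

\subsection{Proof of Theorem~\ref{thm:ach}}
At most $r$ different files are demanded. By a fixed rule, choose a set $\Lc$
of $r$ users, the \emph{leaders}, such that each demanded file is demanded by
some leader. Following~\cite{YMA}, the server sends $Y_{\Sc}$ only if $\Sc$
meets $\Lc$. By~\eqref{eq:ct} this takes $Bc_t$ bits. By
Section~\ref{sec:MAN}, it suffices to recover the other messages.

Set $F_{i,\Wc}:=0$ when $|\Wc|<t$. For every tuple
$\uv=(u_0,\ldots,u_t)\in[K]^{t+1}$, define
\begin{align}
Y(\uv):=\bigoplus_{j=0}^{t}F_{d_{u_j},\,\{u_h\,:\,h\ne j\}}.
\label{eq:tuple}
\end{align}
If the entries of $\uv$ are distinct, then $Y(\uv)=Y_{\{u_0,\ldots,u_t\}}$. If
$u_a=u_b$ with $a\ne b$, then terms $a$ and $b$ are equal and all other terms
are zero, so $Y(\uv)=0$. In either case, all users know $Y(\uv)$ whenever
$\uv$ contains a leader.

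Now let $\Sc=\{k_0,\ldots,k_t\}$ contain no leader. For each $j$ pick a leader
$\ell_j$ with the same demand as $k_j$, and form the cube
$\Cc:=\{k_0,\ell_0\}\times\cdots\times\{k_t,\ell_t\}$. Term $j$
of~\eqref{eq:tuple} depends on $u_j$ only through $d_{u_j}$, so it does not
change when $u_j$ is flipped between $k_j$ and $\ell_j$. Its values over $\Cc$
therefore cancel in pairs. This holds for every $j$, so
\begin{align}
\bigoplus_{\uv\in\Cc}Y(\uv)=0. \label{eq:cube}
\end{align}
Every vertex of $\Cc$ other than $(k_0,\ldots,k_t)$ contains a leader. Hence
\eqref{eq:cube} gives $Y_{\Sc}$ as an XOR of known values.
\hfill$\blacksquare$

\subsection{Remarks}
\paragraph{On the YMA identity}
When the leaders have distinct demands, deleting from~\eqref{eq:cube} the
tuples with a repeated entry leaves the identity of~\cite[Lemma~1]{YMA} for
the set $\Sc\cup\Lc$. The code and the identity are thus due to YMA. The step
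that we have not seen elsewhere is to add these zero terms, which turns the
range of summation into a product. Cancellation over a cube is itself an old
device, used for instance in private information retrieval~\cite{CGKS}.

\paragraph{On the index coding formulation}
In~\cite[Theorem~4]{WTP}, achievability is phrased in terms of the index
coding region of~\cite[Theorem~5]{WTP}. That general theorem is neither
needed nor reproved here, but membership in its region also follows
from~\eqref{eq:cube}. Let $t<K$, and let $m$ be the numerator
in~\eqref{eq:ct}. Take as auxiliary variables independent uniform $b$-bit
sub-files, let $\mathbf{V}$ consist of all the messages~\eqref{eq:MAN}, and
let each user decode only what it wants. Use a channel alphabet of size
$2^{bm+1}$, which is then the base of the logarithms.

The region has two conditions. First, the entropy of $\mathbf{V}$ given any
user's side information must be less than one. This holds because the proof
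above gives $H(\mathbf{V})\le bm/(bm+1)$. Second, the sum rate of any $n\ge1$
sub-files wanted by a user must be less than their mutual information with
$\mathbf{V}$, given its other wanted and cached sub-files. By
Section~\ref{sec:MAN}, this information is $nb/(bm+1)$. As $b$ grows, the
region therefore contains every common rate below $1/m$ per sub-file, which
corresponds to the load $m/\binom{K}{t}=c_t$.

\paragraph{On the tightness of Theorem~\ref{thm:converse}}
In the setting of Theorem~\ref{thm:ach}, the largest possible value of
$1-\Pe$ with uncoded placement is exactly $2^{L-Bc_t}$, for every
$L\in[0:Bc_t]$. The upper bound is~\eqref{eq:converse} with $q=\max(t,1)$. To
attain it, send only the first $L$ bits of the above broadcast, and let the
users assume that the rest are zero. The $Bc_t-L$ omitted bits are linear
functions of the library, so they all vanish with probability at least
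$2^{L-Bc_t}$.

\section{Conclusion}
\label{sec:concl}
The optimal load under uncoded placement comes from one family of sets, the
$(t+1)$-sets of users that meet a fixed set of $\min(K,N)$ users. In the
converse, each such set describes a way for a bit with $t$ holders to be
exposed. In the delivery, each indexes a transmitted message, and every other
message is recovered from a cube.

\appendices

\section{Proof of Lemma~\ref{lem:pigeon}}
\label{app:pigeon}
Let user $i$ demand file $i$ for $i\in[r]$, and let any other user demand
file~$1$. Fix the values of the bits that are not exposed. This leaves $2^Q$
equally likely libraries. Take two of them, and let $i$ be the first file in
which they differ, so that $i\le r$. They differ only at exposed positions of
files numbered $i$ or higher, and user $i$ holds none of these. If the two
libraries produce the same broadcast, user $i$ thus outputs the same estimate
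for both and is wrong for at least one. So at most $2^L$ of the $2^Q$
libraries are decoded correctly by all users. Averaging over the fixed bits
gives $1-\Pe\le2^{L-Q}$.

\section{Proof of Lemma~\ref{lem:convex}}
\label{app:convex}
Let $(w_1,\ldots,w_K)$ be a uniform permutation of $[K]$, and let $i$ be
uniform on $[N]$ and independent of it. Apply~\eqref{eq:prob} to
$\{w_1,\ldots,w_{t-1}\}$ and to $\{w_1,\ldots,w_t\}$, subtract, and swap $w_1$
with $w_t$. For $t\in[K]$ this gives
\begin{align*}
-s_t/N&=\Pr[\,w_t\le i\le r\text{ and }w_1,\ldots,w_{t-1}>i\,]\\
      &=\Pr[\,w_1\le i\le r\text{ and }w_2,\ldots,w_{t}>i\,].
\end{align*}
The last event shrinks as $t$ grows, so $s_1\le\cdots\le s_K\le0$. For
$t\ge q$ we get $c_t-c_q=s_{q+1}+\cdots+s_t\ge(t-q)s_q$. For $t<q$ we get
$c_q-c_t=s_{t+1}+\cdots+s_q\le(q-t)s_q$.

\section{Proof of Corollary~\ref{cor:main}}
\label{app:sharing}
Write $KM/N=\theta(q-1)+(1-\theta)q$ with $q\in[K]$ and $\theta\in[0,1]$, so
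that $\lambda_q(M)=\theta c_{q-1}+(1-\theta)c_q$. From each file cut two
disjoint parts, of lengths $\theta B$ and $(1-\theta)B$ rounded down to
multiples of $\binom{K}{q-1}$ and $\binom{K}{q}$, respectively. Apply
Theorem~\ref{thm:ach} with $t=q-1$ to the first parts and with $t=q$ to the
second parts. Fewer than $2^K$ bits of each file remain; leave them uncached
and broadcast them all. Each cache holds at most $MB$ bits, there are no
errors, and $L\le B\lambda_q(M)+N2^K$. Hence $\Ru\le\lambda_q(M)$.
Theorem~\ref{thm:converse} gives $\Ru\ge\max_{q'\in[K]}\lambda_{q'}(M)$, so
the three quantities are equal for $M\in[(q-1)N/K,\,qN/K]$.

\end{document}
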